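# The power of moving average unit root tests when the noise is not Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for a unit root in the moving average polynomial are usually measured against the Gaussian power envelope. We find the envelope that applies when the innovation density is unknown, assuming only finite variance and finite Fisher information, and we construct tests that attain it. The result covers ARMA models with unit roots at any frequencies and with any multiplicities. The proof makes the initial values parameters of a joint likelihood and integrates them out, together with one direction of the unknown density. For every non-Gaussian density the new envelope lies strictly above the Gaussian one. Not knowing the density costs power in testing level stationarity, but not in testing trend stationarity or unit roots at seasonal frequencies. For a single root at 1, the envelope rises linearly from the null, whereas the Gaussian envelope has zero slope. The slope is attained by a Lévy area statistic with a logistic null distribution.

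*AMS subject classification:* 62M10. *Key words:* unit roots, moving average, power envelope, semiparametric efficiency.

## 1. Introduction

This paper asks how powerful a test for a moving average unit root can be when the noise need not be Gaussian. The question is easiest to pose for the MA(1) model
$$X_t=Z_t-\vartheta Z_{t-1},\qquad t=1,\dots,n,\tag{1.1}$$
where the $Z_t$ are i.i.d. with mean zero, variance $\sigma^2$ and density $f$. If $X_t$ is the first difference of an observed series, then $\vartheta=1$ says that the series was stationary about a level. The relevant local alternatives are $\vartheta=1-c/n$.

For Gaussian noise the answer is known. Tanaka [20] gave the locally best invariant unbiased test. Shively [17] and Saikkonen and Luukkonen [16] gave point optimal tests, whose powers trace out the Gaussian envelope. Davis, Chen and Dunsmuir [6] studied the likelihood ratio test, and Tam and Reinsel [19] treated seasonal roots.

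Less is known for other densities. Davis and Dunsmuir [7] and Breidt et al. [2] derived limit laws for estimators based on absolute deviations. De Jong, Amsler and Schmidt [9] and Pelagatti and Sen [14] proposed sign and rank versions of the stationarity test of [11]. These papers analyze particular procedures. As far as we know, neither a bound for all tests under a general density nor a test attaining such a bound has been available.

The corresponding problem for autoregressive unit roots has been solved. Rothenberg and Stock [15] treated a known density, and Jansson [10] found the semiparametric envelope. Zhou, van den Akker and Werker [22] showed that the unknown density appears in the limit as a constant drift, which invariance removes; see also Zhou [21] on cointegration. We borrow this view of the density. Those arguments, however, start from a likelihood that factors into one-step terms. In (1.1) the innovations cannot be computed without $Z_0$, and at $\vartheta=1$ an error in $Z_0$ is never forgotten.

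We get around this with the device of Breidt et al. [2] and Davis and Song [8]. The initial values are added to the parameters, localized at their true values, and then integrated out. Davis and Song used this to reach Gaussian likelihoods of higher order, and they observed that initial values behave like regression coefficients of the undifferenced series. Since the device makes no use of the covariance matrix, it also suits a general density.

Let $J$ be the Fisher information of $f$ for location, and put
$$\rho=(\sigma^2J-1)^{1/2}.$$
Then $\rho=0$ exactly when $f$ is Gaussian, and $\rho=1$ for the Laplace density. We show that the best limiting power for unknown $f$ is a function $\Pi(c,\rho)$, defined by an explicit Gaussian testing problem. For each $c$, a single test attains it at every $f$. Moreover, $\Pi(c,\rho)>\Pi(c,0)$ whenever $\rho>0$ and $c\ne0$. In model (1.1), at level $\alpha$,
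$$\Pi(c,\rho)=\alpha+\frac{\rho\,|c|}{2\pi}H(\alpha)+O(c^2),\qquad H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha).\tag{1.2}$$
Thus the familiar absence of a first-order score test at $\vartheta=1$ is peculiar to the Gaussian density.

Section 2 sets up the general model and finds the limit of the joint likelihood. Section 3 integrates out the initial values and derives the bounds, and Section 4 constructs tests that attain them. Section 5 compares the envelopes. Section 6 returns to a single root and proves (1.2).

## 2. The joint likelihood near a unit root

### 2.1. The model

We observe $X_1,\dots,X_n$ from the stationary solution of
$$\phi(\mathrm B)X_t=\theta(\mathrm B)u_n(\mathrm B)Z_t.\tag{2.1}$$
Here $\phi$ and $\theta$ are coprime real polynomials of degrees $p$ and $q$, with constant term 1 and no zeros in the closed unit disk. Under the null hypothesis, $u_n$ equals a given real polynomial $u$ of degree $s\ge1$ whose zeros all lie on the unit circle. Write
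$$u(z)=\prod_{\omega\in\Omega}(1-e^{i\omega}z)^{m_\omega},\qquad u_n(z)=\prod_{\omega\in\Omega}\prod_{j=1}^{m_\omega}\bigl(1-e^{i\omega}(1-c_{\omega j}/n)z\bigr).\tag{2.2}$$
The set $\Omega\subset\mathbb R/2\pi\mathbb Z$ is finite and symmetric. We always include $0$ in it, allowing $m_0=0$. The numbers $c_{-\omega,j}$ are the conjugates of the $c_{\omega j}$ in some order, so that $u_n$ is real. We test $c=0$ against a fixed $c\neq0$. The roots may move to either side of the circle, or along it.

The density $f$ belongs to the class $\mathcal F$ of absolutely continuous densities with mean zero, finite variance and $J=\int\psi^2f<\infty$, where $\psi=-f'/f$. Put
$$S_t=\psi(Z_t)/\sqrt J,\qquad R_t=\sqrt J\,Z_t-S_t=\rho\,G_t.$$
Since $\mathbf EZ_t\psi(Z_t)=1$, the variables $S_t$ and $G_t$ are centered and orthonormal. If $\rho=0$, let $G_t$ be auxiliary independent standard normal variables.

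A *local sequence* at $f$ is a sequence $f_n=f\cdot(1+b_n/\sqrt n)$, where each $b_n$ is smooth with bounded derivative and
$$\int b_nf=\int zb_nf=0,\qquad \sup|b_n|=o(\sqrt n),\qquad b_n\to b\ \text{ in }L^2(f).$$
Then $f_n\in\mathcal F$ for large $n$. Every $b\in L^2(f)$ orthogonal to $1$ and $z$ is such a limit: approximate it slowly by smooth compactly supported functions and correct the two moments. Since $b$ is orthogonal to $z$, we can write
$$b(Z_t)=\eta\,(G_t-\rho S_t)+b_\perp(Z_t),\tag{2.3}$$
with $b_\perp(Z_t)$ orthogonal to $S_t$ and $G_t$. When $\rho=0$ we have $\eta=0$.

### 2.2. Limits of sums

For a power series $h$, let $[h]$ be the $n\times n$ lower triangular Toeplitz matrix of its coefficients. We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the Euclidean, sum and maximum norms.

Let $\mathcal H$ be the real Hilbert space of families $d=(d_\omega)_{\omega\in\Omega}$ in complex $L^2[0,1]$ with $d_{-\omega}=\bar d_\omega$ and $|d|^2=\sum_\omega\int|d_\omega|^2$. Vectors $d_n\in\mathbb R^n$ are called *regular*, with limit $d$, if $d$ is continuous and
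$$d_{n,t}=n^{-1/2}\Bigl(\sum_\omega e^{i\omega t}d_\omega(t/n)+o(1)\Bigr)\quad\text{uniformly in }t.$$
Strictly lower triangular Toeplitz matrices $A_n$ are called regular if their $j$th subdiagonal is $n^{-1}(\sum_\omega e^{i\omega j}A_\omega(j/n)+o(1))$, uniformly in $j$, with $A_\omega$ continuous. Their limit is the operator
$$(Ad)_\omega(x)=\int_0^xA_\omega(x-y)d_\omega(y)\,dy.$$
Riemann sums with an oscillating factor tend to zero. Hence inner products of regular vectors converge to the inner products of their limits. For the same reason $A_nd_n$, $A_n'd_n$ and products of regular matrices are regular, with the corresponding limits.

A single factor of $u_n/u$ and its reciprocal have the form
$$1+\frac cn\sum_{j\ge1}e^{i\omega j}z^j\qquad\text{and}\qquad1-\frac cn\sum_{j\ge1}e^{i\omega j}(1-c/n)^{j-1}z^j.$$
Therefore $[u_n/u]=I+K_n$ and $[u/u_n]=I-N_n$, with $K_n$ and $N_n$ regular. If $V$ is the integration operator $Vd(x)=\int_0^xd$, their limits satisfy
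$$(I+K)_\omega=\prod_j(I+c_{\omega j}V),\qquad I-N=(I+K)^{-1}.\tag{2.4}$$

Let $\mathcal P_n\subset\mathbb R^n$ be the $s$-dimensional space of solutions of $u(\mathrm B)\mu_t=0$. It has a regular orthonormal basis. The limits span the space $\mathcal P$ of those $d$ for which each $d_\omega$ is a polynomial of degree less than $m_\omega$. Let $Q_n$ and $Q$ project onto the orthogonal complements of $\mathcal P_n$ and $\mathcal P$. The vector $\mathbf 1_n=n^{-1/2}(1,\dots,1)'$ is regular, and we call its limit $\mathbf 1$.

A white noise on $\mathcal H$ is the derivative of an $|\Omega|$-dimensional Brownian motion. Pairing with it denotes a Wiener or Itô integral. Suppose $(x_t,y_t)$ are i.i.d., centered and square integrable, and let $(\mathbb X,\mathbb Y)$ be white noises with the same covariance matrix. Then, jointly for any finite collection of such sums,
$$\bigl(\langle d_n,x\rangle,\ \langle N_nx,y\rangle,\ |N_nx|^2\bigr)\xrightarrow{d}\bigl(\langle d,\mathbb X\rangle,\ \langle N\mathbb X,\mathbb Y\rangle,\ |N\mathbb X|^2\bigr).\tag{2.5}$$

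Limits of this kind go back to Chan and Wei [4], and a short proof is as follows. The linear terms converge by Lindeberg's theorem. For the other terms, approximate the kernel of $N$ in $L^2$ by finite sums of continuous products $d(x)\tilde d(y)$, with the support of $\tilde d$ to the left of that of $d$. This reduces them to polynomials in linear terms. The errors are uniformly small because, for strictly lower triangular $A$, both $\mathbf E\langle Ax,y\rangle^2$ and $\mathbf E|Ax|^2$ are constant multiples of the squared Hilbert–Schmidt norm of $A$. The same identities hold in the limit.

We also need the bound
$$\mathbf E|N_nx|_\infty^2+\mathbf E|N_n'x|_\infty^2=O(1/n).\tag{2.6}$$
For a single factor, $(N_nx)_t$ is $O(1/n)$ times the martingale $\sum_{j<t}e^{-i\omega j}(1-c/n)^{-j}x_j$, so Doob's inequality applies. In general $N_n$ is a finite signed sum of products of such matrices, each with bounded absolute row sums. The bound for $N_n'$ follows by reversing time.

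### 2.3. The initial values

Write $X=(X_1,\dots,X_n)'$ and $Z=(Z_1,\dots,Z_n)'$. Equation (2.1) reads
$$[\phi]X=[\theta u_n]Z+v.$$
The *initial value* $v$ vanishes after its first $\ell=\max(p,q+s)$ coordinates, and we regard it as an element of $\mathbb R^\ell$. It is a linear function $\sum_{k\ge0}v_{n,k}Z_{-k}$ of the past, so it is independent of $Z$.

The vectors $v_{n,k}$ converge to their null values $v_k$ and decay geometrically in $k$, uniformly in $n$. If $\theta u/\phi=\sum\beta_jz^j$, then $[\phi]^{-1}v_k=(\beta_{k+t})_{t\ge1}$. By Kronecker's theorem, the Hankel matrix $(\beta_{k+t})$ has rank equal to the degree $\ell$ of this rational function. So some $\ell$ of the $v_k$ form a basis of $\mathbb R^\ell$.

Under any $c$ and any local sequence, the corresponding $\ell$ terms of $v$ have a density that converges in $L^1$. The remaining terms are independent of these and converge weakly. Hence the density $\pi_n$ of $v$ converges in $L^1$ to its null density $\pi$.

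We now make the initial value a parameter. For regular $\mu_n\in\mathcal P_n$ with limit $\mu$, define the *augmented law* of $(X,v)$ by
$$[\phi]X=[\theta u_n]Z+v+J^{-1/2}[\theta u]\mu_n,\tag{2.7}$$
where $v\sim\pi$ and $Z$ is an independent sample from $f_n$. The last term lies in $\mathbb R^\ell$ and is $O(n^{-1/2})$. Translation is continuous in $L^1$, and $\pi_n\to\pi$. Therefore the law of $X$ under (2.7) differs by $o(1)$ in total variation from its true law under $(c,f_n)$.

### 2.4. The likelihood ratio

Under (2.7), the vector $[\theta u]^{-1}([\phi]X-v)$ equals $(I+K_n)Z+J^{-1/2}\mu_n$ and is independent of $v$. Since $\det(I+K_n)=1$, the joint likelihood ratio against $(c,\mu,f_n)=(0,0,f)$, evaluated under that null, is
$$\Lambda_n(c,\mu,f_n)=\prod_{t=1}^n\frac{f_n(Z_t-a_t/\sqrt J)}{f(Z_t)},\qquad a=N_n(S+R)+(I-N_n)\mu_n.$$
The sequence $a_t$ is predictable, and $|a|_\infty=O_p(n^{-1/2})$ by (2.6).

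We expand $\Lambda_n$ by Le Cam's argument in martingale form; compare Swensen [18]. Let $1+\zeta_t$ be the square root of the $t$th factor. Put $s_t=a_tS_t+b(Z_t)/\sqrt n$ and $C_n=\sum\mathbf E_{t-1}s_t^2$. Finite Fisher information gives
$$\int\Bigl(\sqrt{f_n(z-h)}-\sqrt{f(z)}-\tfrac12\bigl(h\psi(z)+n^{-1/2}b(z)\bigr)\sqrt{f(z)}\Bigr)^2dz=o(h^2+n^{-1})$$
as $h\to0$ and $n\to\infty$. Thus $\sum\mathbf E_{t-1}(\zeta_t-s_t/2)^2\to0$ in probability, and so does the total conditional mass moved to $\{f=0\}$. Since densities integrate to one,
$$2\sum\mathbf E_{t-1}\zeta_t=-\sum\mathbf E_{t-1}\zeta_t^2+o_p(1)=-C_n/4+o_p(1).$$
Lenglart's inequality now gives $2\sum\zeta_t=\sum s_t-C_n/4+o_p(1)$. The $s_t$ satisfy the conditional Lindeberg condition, so $\max|\zeta_t|=o_p(1)$ and $\sum\zeta_t^2=C_n/4+o_p(1)$. Consequently $\log\Lambda_n=\sum s_t-C_n/2+o_p(1)$.

Let $\mathbb S$ and $\mathbb G$ be independent standard white noises, with joint law $P_0$. By (2.3) and (2.5), $\Lambda_n$ converges in distribution to
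$$\exp\Bigl\{\langle a-\rho\eta\mathbf 1,\mathbb S\rangle+\eta\langle\mathbf 1,\mathbb G\rangle-\tfrac12|a-\rho\eta\mathbf 1|^2-\tfrac12\eta^2\Bigr\}\tag{2.8}$$
times an independent lognormal factor of mean one, contributed by $b_\perp$. Here $a=N(\mathbb S+\rho\mathbb G)+(I-N)\mu$.

To identify (2.8), take independent standard white noises $U$ and $U'$. Let $P_K$ be the law of
$$\mathbb S=(I+K)U+\rho KU',\qquad\mathbb G=U',\tag{2.9}$$
and let $P_{K,\nu}$ be its translate by $\nu\in\mathcal H\times\mathcal H$. For $\nu=(\mu-\rho\eta\mathbf 1,\eta\mathbf 1)$, relation (2.4) shows that the translate satisfies
$$\mathbb S=U+a-\rho\eta\mathbf 1,\qquad\mathbb G=U'+\eta\mathbf 1.$$
Girsanov's theorem says that a nonanticipating drift functional, almost surely square integrable both with and without the drift, gives equivalent laws with the usual exponential density [13, Chapter 7]. Our drift is continuous, so (2.8) is $dP_{K,\nu}/dP_0$. We have proved the following.

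**Theorem 2.1.** *Let $f\in\mathcal F$, let $f_n$ be a local sequence, and put $\nu=(\mu-\rho\eta\mathbf 1,\eta\mathbf 1)$. The law of $X$ under (2.7) is within $o(1)$ in total variation of its law under (2.1) with parameters $(c,f_n)$. Under the null, $\Lambda_n(c,\mu,f_n)$ converges in distribution to $dP_{K,\nu}/dP_0$ times an independent positive factor of mean one. This factor equals 1 if $b_\perp=0$. The convergence is joint for finitely many $(c,\mu,f_n)$, and joint with (2.5).*

**Remark 2.2.** The limits have mean one. Hence the $\Lambda_n$ are uniformly integrable, the singular parts of the augmented laws vanish, and these laws are contiguous to the null.

## 3. Integrating out the initial values

### 3.1. Two limiting likelihood ratios

Put $\mathbb G^\circ=\mathbb G-\langle\mathbb G,\mathbf 1\rangle\mathbf 1$ and
$$D(S,R)=\exp\{\langle N(S+R),S\rangle-\tfrac12|N(S+R)|^2\},$$
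so that $D(\mathbb S,\rho\mathbb G)=dP_K/dP_0$. Let $\gamma$ denote standard normal measure, on $\mathcal P$ or on $\mathbb R$. Define
$$L^*=\int D(Q\mathbb S+\mu,\rho\mathbb G)\,\gamma(d\mu),\qquad L=\iint D(Q\mathbb S+\mu,\rho\mathbb G^\circ+\rho\xi\mathbf 1)\,\gamma(d\mu)\gamma(d\xi).\tag{3.1}$$
These are the conditional expectations of $dP_K/dP_0$ given $(Q\mathbb S,\mathbb G)$ and given $(Q\mathbb S,\mathbb G^\circ)$. They are therefore the likelihood ratios of these two reduced observations.

Including the normal weights, the exponent in (3.1) is quadratic in $(\mu,\xi)$, with leading part
$$-\tfrac12|(I-N)\mu-\rho\xi N\mathbf 1|^2-\tfrac12\xi^2.\tag{3.2}$$
This form is negative definite. Completing the square shows that $\log L$ and $\log L^*$ differ from $\log D(\mathbb S,\rho\mathbb G)$ by quadratic polynomials in finitely many Wiener integrals.

There is also a direct description. By (2.9), under $P_K$ and given $\mathbb G^\circ$, the noise $Q\mathbb S$ is Gaussian with
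$$\text{mean }\ \rho QK\mathbb G^\circ\quad\text{and covariance }\ Q\bigl[(I+K)(I+K)^*+\rho^2K\mathbf 1\otimes K\mathbf 1\bigr]Q.\tag{3.3}$$
Given all of $\mathbb G$, the mean is $\rho QK\mathbb G$ and the last covariance term is absent. In particular,
$$L=L^*\quad\text{if }\rho\,QK\mathbf 1=0.\tag{3.4}$$
This includes the cases $\rho=0$ and $m_0=0$.

Neither ratio is constant. To see this, put $W=(\mathbb S+\rho\mathbb G)/\sqrt{1+\rho^2}$. It is a white noise under $P_0$, and $I+K$ times a white noise under $P_K$. The projection $QW$ is determined by $(Q\mathbb S,\mathbb G)$, and by $(Q\mathbb S,\mathbb G^\circ)$ when $m_0\ge1$. In view of (3.4), a constant ratio would force $|(I+K)^*d|=|d|$ for all $d\perp\mathcal P$.

Apply this at one frequency with $d_\omega=\chi^{(m_\omega)}$, where $\chi\in C_c^\infty(0,1)$ is complex valued. At $\omega=0$ or $\pi$, apply it to the real and imaginary parts separately. Plancherel's identity gives
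$$\int\Bigl(\prod_j|ix-\bar c_{\omega j}|^2-x^{2m_\omega}\Bigr)|\hat\chi(x)|^2dx=0.$$
Modulating $\chi$ translates $\hat\chi$, so the polynomial in parentheses vanishes. Then every $c_{\omega j}$ is zero, a contradiction.

Thus $\log L$ and $\log L^*$ are nonconstant Gaussian polynomials of degree at most two. Each is a constant plus a sum of independent quadratics in standard normal variables. Their laws therefore have no atoms and are supported on intervals.

Fix $\alpha\in(0,1)$, and let $\kappa(\rho)$ and $\kappa^*(\rho)$ be the unique upper $\alpha$-quantiles of $L$ and $L^*$ under $P_0$. They are continuous in $\rho$, because the ratios are. Define
$$\Pi(c,\rho)=P_K\bigl(L>\kappa(\rho)\bigr),\qquad\Pi^*(c,\rho)=P_K\bigl(L^*>\kappa^*(\rho)\bigr).$$

### 3.2. The bounds

Suppose first that $m_0\ge1$ and $\rho>0$. As $\mu$ and $\eta$ vary, the translation $\nu$ in Theorem 2.1 ranges over $\mathcal N=\mathcal P\times\mathbb R\mathbf 1$. The probability measures $P_K$ and $L\cdot P_0$ give the same law to the component $(Q\mathbb S,\mathbb G^\circ)$ orthogonal to $\mathcal N$.

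Convolve both measures with the law $w=\mathrm N(0,\tau^2I)$ on $\mathcal N$. As $\tau\to\infty$, each result comes within $o(1)$ in total variation of the product of that common law with $w$. The reason is that a fixed shift changes $w$ by $o(1)$. Since $L$ is invariant under $\mathcal N$, it follows that for $\kappa,\varepsilon>0$ and large $\tau$, every test $T$ satisfies
$$\int\bigl(\mathbf E_{K,\nu}T-\kappa\,\mathbf E_{0,\nu}T\bigr)\,w(d\nu)\le\mathbf E_0(L-\kappa)^++\varepsilon/2.\tag{3.5}$$
By (2.8) and Scheffé's lemma, $P_{K,\nu}$ and $P_{0,\nu}$ are continuous in $\nu$ in total variation. We may therefore replace $w$ by a finitely supported law, at the cost of another $\varepsilon/2$.

For each $\nu$ in the support, choose the corresponding $\mu$ and a local sequence $f_n^\nu$ with $b_\perp=0$. Let $T_n$ be any tests based on $X$. By Theorem 2.1 and Remark 2.2,
$$\sum_\nu w(\nu)\bigl(\mathbf E_{c,f_n^\nu}T_n-\kappa\mathbf E_{0,f_n^\nu}T_n\bigr)\le\mathbf E\Bigl(\sum_\nu w(\nu)\bigl[\Lambda_n(c,\mu,f_n^\nu)-\kappa\Lambda_n(0,\mu,f_n^\nu)\bigr]\Bigr)^++o(1).$$
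The right side converges to the supremum over $T$ of the left side of (3.5). Hence
$$\limsup_n\sum_\nu w(\nu)\bigl(\mathbf E_{c,f_n^\nu}T_n-\kappa\,\mathbf E_{0,f_n^\nu}T_n\bigr)\le\mathbf E_0(L-\kappa)^++\varepsilon.\tag{3.6}$$

The same argument with $\mathcal N=\mathcal P\times\{0\}$ does not perturb $f$, and needs no condition on $m_0$ or $\rho$. It gives
$$\limsup_n\bigl(\mathbf E_{c,f}T_n-\kappa\,\mathbf E_{0,f}T_n\bigr)\le\mathbf E_0(L^*-\kappa)^+.\tag{3.7}$$
By (3.4), this also supplies (3.6) in the cases excluded at the start. Finally, $\mathbf E_0(L-\kappa)^+=\Pi-\kappa\alpha$ at $\kappa=\kappa(\rho)$, and likewise for $L^*$. This yields the bounds.

**Theorem 3.1.** *Let $f\in\mathcal F$ and $c\ne0$ in model (2.1).*

*(i) If $\limsup\mathbf E_{0,f}T_n\le\alpha$, then $\limsup\mathbf E_{c,f}T_n\le\Pi^*(c,\rho)$.*

*(ii) For every $\varepsilon>0$ there are finitely many local sequences $f_n^1,\dots,f_n^k$ at $f$ such that any tests with $\limsup_n\max_i\mathbf E_{0,f_n^i}T_n\le\alpha$ satisfy*
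$$\limsup_n\,\min_i\mathbf E_{c,f_n^i}T_n\le\Pi(c,\rho)+\varepsilon.$$

**Remark 3.2.** The tests may depend on $\phi$, $\theta$ and $f$. Part (ii) is a local maximin bound. In particular, $\Pi$ bounds the power of every test whose limiting size and power are unaffected by local perturbations of the density. It is the moving average counterpart of the invariance bound in [10, 22].

## 4. Testing with an unknown density

### 4.1. The test

Let $D_n$ be $D$ with $N_n$ in place of $N$. For $S,R\in\mathbb R^n$, let $R^\circ$ be $R$ minus its mean, and set
$$L_n(S,R,\rho)=\iint D_n(Q_nS+\mu,R^\circ+\rho\xi\mathbf 1_n)\,\gamma(d\mu)\gamma(d\xi).$$
This is a Gaussian integral over $\mathcal P_n\times\mathbb R$, so it has a closed form. We evaluate it at estimates obtained in three steps.

First, undo the differencing and remove the trend by setting $\hat Y=Q_n[u]^{-1}X$. Let $\hat\phi$ and $\hat\theta$ be any estimates that are $\sqrt n$-consistent under the null. Moment estimates from the sample autocorrelations of $\hat Y$ will do, since sample autocorrelations of an ARMA process with i.i.d. finite-variance noise are $\sqrt n$-consistent [3, Section 7.2]. Put $\hat Z=[\hat\phi/\hat\theta]\hat Y$.

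Second, estimate $\psi$. We use the criterion of Cox [5] on a short initial stretch of the sample, in the manner of Bickel [1]. Fix a sequence $g_1,g_2,\ldots$ in $C_c^\infty(\mathbb R)$ that is uniformly dense in $C_0(\mathbb R)$. Let $n_1=\lfloor n^{1/3}\rfloor$, and compute residuals $\check Z_t$ as above from $X_1,\dots,X_{n_1}$ alone. Let $\hat g$ minimize
$$n_1^{-1}\sum_{t\le n_1}\bigl(g(\check Z_t)^2-2g'(\check Z_t)\bigr)\tag{4.1}$$
over those $g_k$ with $k\le\log n$ and $\|g_k\|_{C^2}\le\log n$.

Third, standardize $\hat g(\hat Z_t)$ and $\hat Z_t$ to sample mean 0 and sample variance 1, obtaining $\hat S$ and $\tilde Z$. Let $\hat r$ be their sample correlation, and put
$$\hat R=\tilde Z/\hat r-\hat S,\qquad\hat\rho=(\hat r^{-2}-1)^{1/2}.$$

The test $\hat T_n$ rejects when
$$L_n(\hat S,\hat R,\hat\rho)>\kappa(\hat\rho).\tag{4.2}$$
It accepts if any of these quantities is undefined.

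### 4.2. The residuals under the null

Under the null, $X_t=u(\mathrm B)Y_t$, where $Y_t=(\theta/\phi)(\mathrm B)Z_t$ is stationary. Then $[u]^{-1}X-Y\in\mathcal P_n$, so $\hat Y=Q_nY$. The difference $Y-\hat Y$ lies in $\mathcal P_n$ and has norm $O_p(1)$, because $Y$ has a bounded spectral density.

Let $h=\phi/\theta$. Its coefficients, and their first two derivatives in the parameters, decay geometrically, uniformly near the true values. Thus $[h]Y-Z$ has $\ell^1$ norm $O_p(1)$. Also, $[\hat\phi/\hat\theta]$ maps $\mathcal P_n$ boundedly into itself, up to a geometrically decaying error. A Taylor expansion in the parameters therefore gives
$$\hat Z=Z+\hat\mu+x,\qquad x=\sum_{i=1}^{p+q}\delta_iZ^{(i)}+e,\tag{4.3}$$
where $\hat\mu\in\mathcal P_n$, $|\hat\mu|=O_p(1)$, $\delta_i=O_p(n^{-1/2})$ and $|e|_1=O_p(1)$. The sequences $Z^{(i)}=[\partial_ih/h]Z$ are predictable, since $h(0)=1$. The second-order remainder is part of $e$, because its $\ell^1$ norm is $O_p(n^{-1})|Y|_1$. In particular, $|\hat Z-Z|=O_p(1)$.

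Apply this at sample size $n_1$. Replacing $\check Z$ by $Z$ changes (4.1) by $O_p(n_1^{-1/2}\log^2n)$. By Chebyshev's inequality and a union bound, (4.1) is uniformly within $o_p(1)$ of
$$\int(g^2-2g')f=\int(g-\psi)^2f-J.$$
Since the $g_k$ are dense in $L^2(f)$, we obtain $\hat g\to\psi$ in $L^2(f)$, in probability. Hence $g^\circ=\hat g-\int\hat gf$ also tends to $\psi$, and $\hat J=\int\hat g'f$ tends to $J$.

Define $y$ by $g^\circ(\hat Z)=\psi(Z)+\hat J\hat\mu+y$. We claim that $|y|=o_p(\sqrt n)$ and that, for every regular $d_n$,
$$\langle d_n,x\rangle,\ \ |N_nx|,\ \ \langle N_nx,\psi(Z)\rangle,\ \ \langle d_n,y\rangle,\ \ \langle N_nZ,y\rangle,\ \ \langle N_nx,y\rangle\ \xrightarrow{p}\ 0.\tag{4.4}$$

Consider the terms involving $x$ alone. Lower triangular Toeplitz matrices commute, so (2.6) gives $|N_nZ^{(i)}|_\infty=O_p(n^{-1/2})$. Also $|N_ne|_\infty=O_p(1/n)$. Hence $|N_nx|=O_p(n^{-1/2})$. The sums $\langle d_n,Z^{(i)}\rangle$ and $\langle N_nZ^{(i)},\psi(Z)\rangle$ have bounded second moments and are multiplied by $\delta_i$. The contributions of $e$ are at most $|e|_1(|d_n|_\infty+|N_n'\psi(Z)|_\infty)=o_p(1)$. This settles the first three terms.

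For $y$, a second-order expansion of $\hat g$ gives
$$y_t=(g^\circ-\psi)(Z_t)+\bigl(\hat g'(Z_t)-\hat J\bigr)\Bigl(\hat\mu_t+\sum_i\delta_iZ_t^{(i)}\Bigr)+\hat J\sum_i\delta_iZ^{(i)}_t+\tilde e_t,\tag{4.5}$$
with $|\tilde e|_1=O_p(\log n)$. Move the first two terms for $t\le n_1$ into $\tilde e$. It then has $\ell^1$ norm $O_p(n_1\log n)=o_p(\sqrt n)$. For $t>n_1$, the function $\hat g$ is determined by the past.

Let $a$ be $d_n$ or $N_nZ$. It is predictable with $|a|_\infty=O_p(n^{-1/2})$, so $\langle a,\tilde e\rangle=o_p(1)$. We pair $a$ with the other three terms of (4.5) in turn.

- The first gives a martingale with conditional variance at most $|a|^2\int(g^\circ-\psi)^2f=o_p(1)$.
- For the second, expand $\hat\mu$ in a regular basis and take the random coefficients outside the sums. The martingales multiplying the coefficients of $\hat\mu$ have conditional variance $O_p(n^{-1}\log^2n)$. Those multiplying $\delta_i$ have conditional variance $O_p(\log^2n)$.
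- For the third, $\langle a,Z^{(i)}\rangle=O_p(1)$. When $a=N_nZ$, this is a quadratic form in $Z$ with entries $O(1/n)$. Its diagonal part is bounded in $L^1$ and the rest in $L^2$.

By Lenglart's inequality, $\langle a,y\rangle=o_p(1)$. Formula (4.5) also gives $|y|=o_p(\sqrt n)$, so $|\langle N_nx,y\rangle|\le|N_nx||y|=o_p(1)$. This proves (4.4).

### 4.3. Size and power

The bounds on $|x|$ and $|y|$ show that the sample standard deviations of $\hat g(\hat Z)$ and $\hat Z$ converge to $\sqrt J$ and $\sigma$, and that $\hat r\to1/(\sigma\sqrt J)$. Thus $\hat\rho\to\rho$ in probability.

After completing the square, $L_n(S,R,\rho)$ is a function of $\rho$ and of the list
$$\langle N_n(S+R),S\rangle,\qquad|N_n(S+R)|^2,\qquad\langle d_n,S\rangle,\qquad\langle d_n,R\rangle,$$
where $d_n$ runs over finitely many regular vectors. Since (3.2) is negative definite, this function converges locally uniformly to the continuous function that defines $L$.

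By (4.4), the list evaluated at $(\hat S,\hat R)$ differs by $o_p(1)$ from the list evaluated at
$$\bigl(S+\sqrt J\hat\mu-k\mathbf 1_n,\ R-k'\mathbf 1_n\bigr),$$
where $k,k'=O_p(1)$ come from centering. The value of $L_n$ does not depend on $\hat\mu$ or $k'$, nor on $k$ if $m_0\ge1$. If $m_0=0$, its dependence on $k$ vanishes in the limit, because $L$ then does not involve frequency zero. Therefore, under the null,
$$L_n(\hat S,\hat R,\hat\rho)=L_n(S,R,\rho)+o_p(1)\xrightarrow{d}L,$$
jointly with the likelihood ratios of Theorem 2.1.

By Le Cam's third lemma, the statistic converges under the augmented law with parameters $(c,0,f_n)$ to the law of $L$ under $P_{K,\nu}$, where $\nu=(-\rho\eta\mathbf 1,\eta\mathbf 1)$. This translation leaves $L$ unchanged. The total variation statement in Theorem 2.1 transfers the conclusion to model (2.1). The same reasoning applies to data generated with $c=0$ and density $f_n$.

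If $f$ is known, no sample centering or scaling is needed. Insert $S=g^\circ(\hat Z)/\sqrt J$ and $R=\sqrt J\hat Z-S$ in the finite-sample version of $L^*$. By the same argument, the resulting statistic converges to $L^*$ under both hypotheses. Rejecting when it exceeds $\kappa$ gives equality in (3.7).

Now let $\mathcal L_n$ be the exact likelihood ratio of $X$ for $(c,f)$ against $(0,f)$. The supremum over tests of $\mathbf E_{c,f}T-\kappa\mathbf E_{0,f}T$ equals $1-\mathbf E_{0,f}\min(\mathcal L_n,\kappa)$. Hence $\mathbf E_{0,f}\min(\mathcal L_n,\kappa)\to\mathbf E_0\min(L^*,\kappa)$ for every $\kappa>0$. Differentiating these concave functions of $\kappa$ shows that $\mathcal L_n$ converges in distribution to $L^*$. We arrive at the main result.

**Theorem 4.1.** *Fix $c\neq0$ and $\alpha\in(0,1)$. For all $\phi$ and $\theta$ as in (2.1), every $f\in\mathcal F$ and every local sequence $f_n$ at $f$, the test (4.2) satisfies*
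$$\mathbf E_{0,f_n}\hat T_n\to\alpha,\qquad\mathbf E_{c,f_n}\hat T_n\to\Pi(c,\rho).$$
*It thus attains the bound of Theorem 3.1(ii) without knowledge of $\phi$, $\theta$ or $f$. When $f$ is known, the bound $\Pi^*(c,\rho)$ is attained, and the exact likelihood ratio converges under the null to $L^*$.*

**Remark 4.2.** As with the Gaussian envelope, each point $c$ has its own test. The orders $p$ and $q$ may be replaced by any estimates that are consistent under the null, by contiguity. The choice of $n_1$ was made to keep the proof short, and we make no claim about its performance in small samples.

## 5. Adaptation and differencing

We first compare $\Pi(c,\rho)$ with the Gaussian envelope $\Pi(c,0)$. For every $\rho$, the null and alternative laws of $QW$ are those of the Gaussian problem. So a test based on $QW$ has level $\alpha$ and power $\Pi(c,0)$, and hence $\Pi(c,\rho)\ge\Pi(c,0)$. By uniqueness in the Neyman–Pearson lemma, equality would make the event $\{L>\kappa(\rho)\}$ a function of $W$.

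Put $W^\perp=(\rho\mathbb S-\mathbb G)/\sqrt{1+\rho^2}$, which is independent of $W$ under $P_0$. By Section 3.1, $\log L$ equals $\rho\langle NW,W^\perp\rangle$ plus a function of $W$ and of finitely many Wiener integrals of $W^\perp$.

The operator $N$ has infinite rank. Indeed, some $K_\omega$ is a nonzero polynomial in $V$, and it is injective because $V$ has no eigenvalues. So $NW$ almost surely lies outside any given finite-dimensional space. If $\rho>0$, then given $W$ and those integrals, $\log L$ is normal with positive variance. Equality is therefore impossible.

Next we compare $\Pi$ with $\Pi^*$. Clearly $\Pi\le\Pi^*$, with equality in the case (3.4). Suppose that $\rho QK\mathbf 1\ne0$. By the description following (3.3), for fixed $(Q\mathbb S,\mathbb G^\circ)$ the function $\log L^*$ is a strictly concave quadratic in the independent normal variable $\langle\mathbb G,\mathbf 1\rangle$. The test based on $L^*$ then accepts with positive conditional probability, whatever the value of $(Q\mathbb S,\mathbb G^\circ)$. It cannot coincide with the test based on $L$, so $\Pi<\Pi^*$.

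Finally, when $m_0\ge1$, formula (2.4) shows that $K\mathbf 1$ is a polynomial of degree at most $m_0$. Its coefficient of $x^{m_0}$ is $\prod_jc_{0j}/m_0!$. Thus $QK\mathbf 1\ne0$ exactly when $m_0\geq1$ and every root at frequency zero is moved. We have shown the following.

**Theorem 5.1.** *For every $c\ne0$ and every non-Gaussian $f\in\mathcal F$,*
$$\alpha<\Pi(c,0)<\Pi(c,\rho)\le\Pi^*(c,\rho).$$
*The last inequality is strict if and only if $u(1)=0$ and $u_n(1)\neq0$ for large $n$.*

**Remark 5.2.** A test whose limiting size and power do not depend on $f$ has power at most $\Pi(c,0)$, by Theorem 3.1(i) at a Gaussian density. At the alternative $c$, the test (4.2) is at least as powerful as every such test under Gaussian noise. It is strictly more powerful under every other $f\in\mathcal F$.

**Remark 5.3.** Unknown deterministic terms are covered by the link between regression and differencing in [8]. Suppose $X_t$ has an unknown constant mean, as in testing trend stationarity. The tests invariant to that mean are the tests based on $(1-\mathrm B)X_t$. This is model (2.1) with $u(z)=(1-z)^2$ and only one root moved, so not knowing $f$ costs nothing. The same is true whenever only roots at nonzero frequencies are moved. In testing level stationarity, where $u(z)=1-z$, there is a loss for every non-Gaussian $f$.

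**Remark 5.4.** The stationarity test of [11] is often motivated by adding an independent random walk to the noise. For Gaussian variables that alternative has the form (1.1) after differencing. For other laws it generally does not, and our bounds do not apply to it.

## 6. Back to first order

Let $u(z)=1-z$, with any $\phi$ and $\theta$. Then $\mathcal H=L^2[0,1]$, $K=cV$, and $Q$ removes the mean. Since $V+V^*=\mathbf 1\otimes\mathbf 1$, we have $Q(V+V^*)Q=0$. The covariance in (3.3) is therefore $Q$ plus $c^2$ times a nonnegative trace class operator. The mean, however, is linear in $c$. It follows that
$$\log L=c\rho A+c^2M_c,\qquad A=\langle QVQ\,\mathbb G,\mathbb S\rangle,$$
where $M_c$ is a Gaussian polynomial of degree at most two, bounded in $L^2$ for $|c|\le1$. Such polynomials have uniformly bounded exponential moments near zero. Hence
$$\mathbf E_0|L-1-c\rho A|=O(c^2).\tag{6.1}$$

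The variable $A$ is the signed area enclosed by the planar Brownian bridge formed from $\mathbb G$ and $\mathbb S$. In the Fourier basis, $QVQ$ has singular values $1/(2\pi k)$, $k\ge1$, each occurring twice. This gives Lévy's formula [12],
$$\mathbf E_0e^{itA}=\prod_{k\ge1}\Bigl(1+\frac{t^2}{4\pi^2k^2}\Bigr)^{-1}=\frac{t/2}{\sinh(t/2)}.$$
So $2\pi A$ is standard logistic. The upper $\alpha$-quantile of $A$ is $q_\alpha=(2\pi)^{-1}\log((1-\alpha)/\alpha)$, and
$$\mathbf E_0\bigl[A\,1\{A>q_\alpha\}\bigr]=\frac1{2\pi}\int_{1-\alpha}^1\log\frac x{1-x}\,dx=\frac{H(\alpha)}{2\pi}.$$
By (6.1), a test $T$ of size $\alpha$ based on $(Q\mathbb S,\mathbb G^\circ)$ has power $\alpha+c\rho\,\mathbf E_0[AT]+O(c^2)$, uniformly in $T$. The linear term is maximized by rejecting for $A>q_\alpha$ when $c>0$, and for $A<-q_\alpha$ when $c<0$.

The sample version of $A$ is
$$A_n=\frac1{n\hat\rho}\sum_{j<t}\hat R_j\hat S_t.$$
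Since $\hat S$ is standardized, $n^{-1}\sum_{j<t}\hat S_j\hat S_t=-\tfrac12$. Thus
$$\hat\rho A_n=\langle V_n(\hat S+\hat R),\hat S\rangle+\tfrac12,$$
where $V_n$ has all entries below the diagonal equal to $1/n$ and all others zero. This matrix is regular and satisfies (2.6), so (2.5) and (4.4) hold with $V_n$ in place of $N_n$. The centering removes $\hat\mu$, which is now constant. Hence $\hat\rho A_n\to\rho A$ in distribution, jointly with the likelihood ratios. Le Cam's third lemma and Theorem 2.1 then give the limiting power.

**Theorem 6.1.** *Let $u(z)=1-z$ and $f\in\mathcal F$. Then (1.2) holds as $c\to0$. If $f$ is not Gaussian, $2\pi A_n$ converges under the null to the standard logistic law. The test that rejects when $A_n>q_\alpha$ then has limiting power*
$$\alpha+\frac{\rho\,c}{2\pi}H(\alpha)+O(c^2).$$
*It attains the slope of the envelope for $c>0$, and the test that rejects when $A_n<-q_\alpha$ does so for $c<0$.*

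**Remark 6.2.** The Gaussian profile likelihood in (1.1) takes the same value at $\vartheta$ and $1/\vartheta$, so it cannot tell on which side of the circle the root lies. The area statistic responds to the sign of $c$. With non-Gaussian noise, the data therefore carry information about invertibility even at distance $1/n$ from the unit circle.
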